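\documentclass{amsart}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\con}{\mathbin{\lrcorner}}

\title[Derived invariance of Hodge numbers for products]{Derived invariance of Hodge numbers for\\ products of Calabi--Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
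We prove that Hodge numbers are derived invariants for every product of abelian varieties, hyperk\"ahler varieties, Calabi--Yau complete intersections of any dimension, and Calabi--Yau varieties of dimension at most four. Nothing is assumed about the Fourier--Mukai partner. The proof replaces derived invariance by a stronger property of Hochschild cohomology, and shows that this property is stable under products.
\end{abstract}

\maketitle

\section{Introduction and statement of results}
All varieties are smooth, projective, connected, and defined over $\bbC$. A variety $X$ is called {\em $K$-trivial} if $\omega_X\simeq\cO_X$. A {\em Fourier--Mukai partner} of $X$ is a variety $Y$ for which there is a $\bbC$-linear exact equivalence $\Db(X)\simeq\Db(Y)$.

\subsection*{Derived invariance of Hodge numbers}
Orlov \cite{Orlov} conjectured that Fourier--Mukai partners have isomorphic rational Chow motives. The following numerical consequence is a well-known open problem:

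\smallskip

{\it Conjecture $H(X)$: every Fourier--Mukai partner $Y$ of $X$ satisfies $h^{p,q}(Y)=h^{p,q}(X)$ for all $p,q$.}

\smallskip

Popa--Schnell \cite{PS} proved it in dimension at most three. For fourfolds, see Antieau \cite{Antieau} and the work of Abuaf \cite{Abuaf-sign} on signatures. Taelman \cite{Taelman} proved that derived equivalent hyperk\"ahler varieties have isomorphic rational Hodge structures, and Abuaf \cite{Abuaf-sympl} treated all holomorphic symplectic varieties and their direct factors; see also Leijnse \cite{Leijnse}. The analogue of $H(X)$ in positive characteristic is false \cite{AB}.

\subsection*{Products of Calabi--Yau varieties}
Our main result is the following:
\begin{theorem}\label{thm:main1}
Let $X$ be a finite product of varieties of the following kinds:
\begin{itemize}
\item[(i)] abelian varieties;
\item[(ii)] $K$-trivial varieties $Z$ with $2\leq \dim(Z)\leq 4$ and $H^1(Z,\cO_Z)=0$;
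\item[(iii)] $K$-trivial complete intersections of dimension $\geq 3$ in projective spaces;
\item[(iv)] irreducible hyperk\"ahler varieties.
\end{itemize}
Then, conjecture $H(X)$ holds. Moreover, for every Fourier--Mukai partner $Y$ of $X$, the graded algebras $H^\ast(X,\cO_X)$ and $H^\ast(Y,\cO_Y)$ are isomorphic.
\end{theorem}
The last assertion is the case of these varieties of Abuaf's conjecture on homological units \cite{Abuaf-units}.
\begin{corollary}\label{cor:six}
Conjecture $H(X)$ holds for every simply connected $K$-trivial sixfold $X$ whose holonomy group is not $\mathrm{SU}(6)$.
\end{corollary}
\begin{remark}
As far as we know, Theorem~\ref{thm:main1} is new already for a product of two Calabi--Yau threefolds. It is not a formal consequence of the conjecture for the factors. Indeed, a partner $Y$ is not known to be a product, and even simple connectedness is not a derived invariant \cite{Schnell}. The behaviour of the Beauville--Bogomolov decomposition under derived equivalences was first studied, by means of Hochschild cohomology, by Huybrechts and Nieper-Wi{\ss}kirchen \cite{HN}.
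\end{remark}

\subsection*{Polarized gradings}
Let $X$ be a $K$-trivial variety. Its Hochschild cohomology $A(X)$ is a graded algebra equipped with a sesquilinear form, and these data depend only on $\Db(X)$; see \S\ref{sub:algebra}--\ref{sub:equivalences}. The Hodge numbers come from a {\em second} grading, which derived equivalences need not preserve. In \S\ref{sub:gradings} we collect its properties in the notion of a {\em polarized grading} $A(X)^k=\bigoplus_m A(X)^{k,m}$. Consider the following statement, which does not mention any partner of $X$:

\smallskip

{\it Property $P(X)$: the numbers $\dim A(X)^{k,m}$, and the isomorphism class of the graded algebra $\bigoplus_k A(X)^{k,k}$, are the same for all polarized gradings of $A(X)$.}

\smallskip

\begin{theorem}\label{thm:main2}
Let $X$ be a $K$-trivial variety satisfying $P(X)$. Then, $H(X)$ holds, and $H^\ast(X,\cO_X)\simeq H^\ast(Y,\cO_Y)$ for every Fourier--Mukai partner $Y$ of $X$.
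\end{theorem}

\subsection*{Multiplicativity}
Consider the following condition on a $K$-trivial variety $Z$:
\begin{equation}\label{eq:odd}
\dim(Z)\geq 2\quad\text{and}\quad H^k(Z,\cO_Z)=0\ \text{ for every odd } k<\dim(Z)\,.
\end{equation}
The advantage of property $P$ over conjecture $H$ lies in the next result.
\begin{theorem}\label{thm:main3}
Let $X=X_0\times X_1\times\cdots\times X_r$, where $X_0$ is an abelian variety (possibly a point) and $X_1,\ldots,X_r$ are $K$-trivial varieties satisfying \eqref{eq:odd}.
\begin{itemize}
\item[(i)] Every polarized grading of $A(X)$ induces polarized gradings of the $A(X_i)$, for which there is an isomorphism of bigraded algebras $A(X)\simeq\bigotimes_i A(X_i)$.
\item[(ii)] If $P(X_i)$ holds for every $i$, then $P(X)$ holds.
\end{itemize}
\end{theorem}

\subsection*{The factors}
It remains to verify property $P$ one factor at a time.
\begin{theorem}\label{thm:main4}
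Property $P(Z)$ holds when $Z$ is of one of the kinds (i)--(iv) of Theorem~\ref{thm:main1}.
\end{theorem}
\begin{remark}
For kind (ii), we use signatures on Hochschild homology, an idea found in \cite{Abuaf-sign}; compare \cite{Antieau}. For kind (iv), we use the Looijenga--Lunts--Verbitsky algebra, following \cite{Taelman}. The known results on conjecture $H(Z)$ do not suffice here, because the gradings produced by Theorem~\ref{thm:main3} need not come from varieties.
\end{remark}
\begin{remark}
We do not prove conjecture $H(X)$ in general, nor for all $K$-trivial varieties. Theorem~\ref{thm:main3} allows simply connected Calabi--Yau factors of any dimension, but we do not know property $P$ for all of them. Our argument does not cover finite \'etale quotients of products either.
\end{remark}

\section{Preliminaries}
In this section, $Z$ is a $K$-trivial variety of dimension $n$ and $\Omega$ is a generator of $H^0(Z,\omega_Z)$. Tensor products and derivations of graded algebras follow the Koszul sign rule. A finite-dimensional graded-commutative algebra $E=\bigoplus_{k=0}^e E^k$ with $E^0=\bbC$ is a {\em Poincar\'e algebra of degree $e$} if $E^e$ is a line and the pairings $E^k\times E^{e-k}\to E^e$ are perfect. Equivalently, its socle is a line, placed in degree $e$.

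\subsection{Hochschild cohomology}\label{sub:algebra}
Let $A=A(Z)$ be the graded-commutative algebra with $A^k:=\bigoplus_{p+q=k}H^q(Z,\wedge^pT_Z)$. We write $A^+$ for its ideal of positive degree elements. By Serre duality, $A$ is a Poincar\'e algebra of degree $2n$, and its subalgebra $H^\ast(Z,\cO_Z)$ is a Poincar\'e algebra of degree $n$. Contraction makes $H^\ast(Z,\bbC)$ into a free $A$-module of rank one:
\begin{equation}\label{eq:identification}
A\stackrel{\sim}{\longrightarrow}H^\ast(Z,\bbC)\,,\qquad a\mapsto a\con\Omega\,.
\end{equation}
This map sends $H^q(Z,\wedge^pT_Z)$ onto $H^{n-p,q}(Z)$. Hence it sends $A^k$ onto $V_{k-n}$, where $V_j:=\bigoplus_{b-a=j}H^{a,b}(Z)$. We will use \eqref{eq:identification} to transport operators and forms.

\subsection{The sesquilinear form}\label{sub:form}
Since $c_1(Z)=0$, the Mukai pairing is given by $\langle v,w\rangle=\sum_s(\sqrt{-1})^s\int_Z v_s\wedge w_{2n-s}$, where $v_s\in H^s(Z,\bbC)$ is the component of degree $s$; see \cite[Def.~5.42]{Huybrechts}. The subspaces $V_j$ are mutually orthogonal for $(v,w)\mapsto\langle v,\overline{w}\rangle$. Let $\psi=\psi_Z$ be the sesquilinear form for which they are still orthogonal and
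$$\psi(v,w):=\epsilon_j\langle v,\overline{w}\rangle\quad\text{for }v,w\in V_j\,,\qquad\epsilon_j:=(-1)^{j(j+1)/2}\,.$$
By Poincar\'e duality, $\psi$ is non-degenerate on each $V_j$. Moreover, $\overline{\psi(w,v)}=(-1)^{n+j}\psi(v,w)$ on $V_j$. Thus $\psi$ is Hermitian on $A^k$ when $k$ is even. Changing $\Omega$ multiplies the form on $A$ by a positive number.

\subsection{Derived equivalences}\label{sub:equivalences}
Let $\Phi\colon\Db(Z)\to\Db(Y)$ be an equivalence. We will use the following facts:
\begin{itemize}
\item[(D1)] The variety $Y$ is $K$-trivial of dimension $n$; see \cite[Prop.~4.1]{Huybrechts}.
\item[(D2)] The Mukai vector of the kernel of $\Phi$ induces an isomorphism $\Phi^H\colon H^\ast(Z,\bbQ)\to H^\ast(Y,\bbQ)$, whose complexification preserves the subspaces $V_j$ and the Mukai pairing; see \cite[Props.~5.33, 5.39 and 5.44]{Huybrechts}.
\item[(D3)] There is an isomorphism of graded algebras $\Phi^A\colon A(Z)\to A(Y)$ such that $\Phi^H(a\con v)=\Phi^A(a)\con\Phi^H(v)$. This combines the invariance of the Hochschild structure with the properties of the Todd-twisted Hochschild--Kostant--Rosenberg isomorphisms proved in \cite{CV,CRV,MS}; see \cite{HN,Taelman} for accounts.
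\end{itemize}

\subsection{Polarized gradings}\label{sub:gradings}
\begin{definition}\label{def:grading}
A {\em polarized grading} of $A$ is a pair $(h,L)$ of derivations of $A$ of degree zero satisfying the following conditions, where $A^{k,m}:=\ker(h-m)\cap A^k$:
\begin{itemize}
\item[(a)] $A^k=A^{k,-k}\oplus A^{k,-k+2}\oplus\cdots\oplus A^{k,k}$ for every $k$.
\item[(b)] $[h,L]=2L$, and $L^m\colon A^{k,-m}\to A^{k,m}$ is bijective for every $m\geq0$.
\item[(c)] $h$ and $L$ are skew-adjoint for $\psi$, and $\psi(a,L^ma)>0$ for every non-zero element $a$ of $P^{k,m}:=A^{k,-m}\cap\ker(L^{m+1})$, $m\geq 0$.
\item[(d)] The subalgebra $E:=\bigoplus_kA^{k,k}$ is a Poincar\'e algebra of degree $n$.
\end{itemize}
We write $d(k,m):=\dim A^{k,m}$.
\end{definition}

\begin{lemma}\label{lem:standard}
Let $h_Z$ act on $H^q(Z,\wedge^pT_Z)$ by $q-p$, and let $L_Z$ correspond under \eqref{eq:identification} to the cup product with an ample class $\omega$. Then, $(h_Z,L_Z)$ is a polarized grading, with $d(p+q,q-p)=h^{n-p,q}(Z)$ and $E=H^\ast(Z,\cO_Z)$.
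\end{lemma}
We call it the {\em standard} polarized grading.
\begin{proof}
Clearly, $h_Z$ is a derivation, conditions (a) and (d) hold, and $d$ and $E$ are as stated. The commutator of $\omega\wedge-$ with contraction by a class in $H^q(Z,\wedge^pT_Z)$ is contraction by a class in $H^{q+1}(Z,\wedge^{p-1}T_Z)$. Taking the commutator with $\omega\wedge-$ thus defines a derivation of $A$ of degree zero. Since $\omega\wedge\Omega=0$, this derivation is $L_Z$.

Under \eqref{eq:identification}, $h_Z$ acts on $H^s(Z,\bbC)$ by $s-n$. So (b) is the hard Lefschetz theorem, and the skew-adjointness of $h_Z$ and $L_Z$ is read off from the formula for $\psi$. Let $0\neq v\in H^{a,b}(Z)$ be primitive, and set $s:=a+b$ and $j:=b-a$. By the Hodge--Riemann relations, $\int_Zv\wedge\overline{v}\wedge\omega^{n-s}$ is a positive multiple of $(\sqrt{-1})^{s(s-1)+j}$. Hence $\langle v,\overline{\omega^{n-s}\wedge v}\rangle$ is a positive multiple of $(\sqrt{-1})^{s^2+j}$. This number equals $\epsilon_j$ because $s^2\equiv j^2 \pmod 4$. This proves (c).
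\end{proof}

\begin{lemma}\label{lem:numerics}
For every polarized grading of $A$, the following holds:
\begin{itemize}
\item[(i)] $d(k,m)=d(k,-m)=d(2n-k,m)$. This does not use condition (d).
\item[(ii)] $d(k,k)=d(n-k,n-k)$ for $0\leq k\leq n$.
\item[(iii)] For $k$ even, the signature of $\psi$ on $A^k$ is $\sum_m(-1)^{m/2}d(k,m)$.
\item[(iv)] The numbers $d(k,m)$ with $k\leq2$ do not depend on the polarized grading.
\end{itemize}
\end{lemma}
\begin{proof}
The first equality of (i) follows from (b). In particular, $h$ vanishes on the line $A^{2n}$. Since $h$ is a derivation, the product then pairs $A^{k,m}$ perfectly with $A^{2n-k,-m}$. This gives the second equality. Item (ii) follows from (d).

Let $k$ be even. Since $h$ is skew-adjoint, $A^{k,m}$ and $A^{k,m'}$ are orthogonal unless $m+m'=0$. The signature on $A^k$ is therefore the signature on $A^{k,0}$. By (b), we have $A^{k,0}=\bigoplus_{m\geq0}L^{m/2}P^{k,m}$ and $\dim P^{k,m}=d(k,m)-d(k,m+2)$. By (c), this sum is orthogonal and $\psi$ is definite of sign $(-1)^{m/2}$ on $L^{m/2}P^{k,m}$. This gives (iii).

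Finally, $d(0,0)=1$ and $2d(1,\pm1)=\dim A^1$, while $d(2,0)+2d(2,2)$ and $d(2,0)-2d(2,2)$ are the dimension and the signature of $A^2$. This gives (iv).
\end{proof}

\section{Derivations of tensor products}
\begin{lemma}\label{lem:derivation}
Let $Z$ be a $K$-trivial variety satisfying \eqref{eq:odd}, and let $A=A(Z)$. Then, every homogeneous derivation $D$ of $A$, of any degree, sends $A^+$ into $A^+$.
\end{lemma}
\begin{proof}
Let $n:=\dim(Z)$, and suppose the contrary. Then $D$ has degree $-k<0$, and $D(x)=1$ for some $x\in H^q(Z,\wedge^pT_Z)$ with $p+q=k$. If $k$ is even, let $N$ be minimal such that $x^N=0$. Applying $D$ gives $Nx^{N-1}=0$, which is absurd.

So $k$ is odd. We have $x^2=0$ and $D(xa)+xD(a)=a$ for every $a\in A$. Hence the kernel of multiplication by $x$ is $xA$; in particular, $\dim A=2\dim(xA)$. If $q>0$, then $x$ annihilates the non-zero space $H^n(Z,\cO_Z)$. This space is therefore contained in $xA$, which forces $p=0$. Thus $x$ belongs to $H^k(Z,\cO_Z)$ or to $H^0(Z,\wedge^kT_Z)$. Both spaces have dimension $h^{0,k}(Z)$. By \eqref{eq:odd}, we conclude that $k=n$, and so $n\geq3$ is odd.

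It follows that $xA$ is contained in $\bigoplus_pH^n(Z,\wedge^pT_Z)$ or in $\bigoplus_qH^q(Z,\wedge^nT_Z)$. Both spaces have dimension $\sum_ih^{0,i}(Z)$. This sum equals $2$: for $0<i<n$, one of $i$ and $n-i$ is odd, and $h^{0,i}=h^{0,n-i}$. Hence $\dim A\leq4$. But the powers of an ample class, together with $\Omega$ and $\overline{\Omega}$, give $n+3\geq6$ independent cohomology classes. This contradicts \eqref{eq:identification}.
\end{proof}

Now let $X=X_0\times\cdots\times X_r$ be as in Theorem~\ref{thm:main3}. Write $A:=A(X)$ and $A_i:=A(X_i)$, so that $A=\bigotimes_iA_i$ by the K\"unneth formula. Let $I_i\subset A$ be the ideal generated by $A_i^+$, and let $J_i:=\sum_{l\neq i}I_l$. Note that $A=A_i\oplus J_i$.

\begin{proposition}\label{prop:ideals}
Every derivation $D$ of $A$ of degree zero preserves each $I_i$. Hence it preserves each $J_i$ and its annihilator $\mathrm{Ann}(J_i)$.
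\end{proposition}
\begin{proof}
For $i\geq1$, we have $\dim A_i^1=2h^{0,1}(X_i)=0$. Since $A_0$ is the exterior algebra on $A_0^1$, the ideal $I_0$ is generated by $A^1$, and so it is preserved by $D$.

Let $i\geq1$. Choose a homogeneous basis $(b_\beta)$ of $\bigotimes_{l\neq i}A_l$ and, for $a\in A_i$, write $D(a)=\sum_\beta b_\beta D_\beta(a)$ with $D_\beta(a)\in A_i$. The Leibniz rule shows that $D_\beta$ is a derivation of $A_i$ of degree $-\deg(b_\beta)$. By Lemma~\ref{lem:derivation}, $D_\beta(A_i^+)\subset A_i^+$. Hence $D(A_i^+)\subset I_i$, and so $D(I_i)\subset I_i$. Finally, a derivation which preserves an ideal also preserves its annihilator.
\end{proof}

\section{Proof of Theorem~\ref{thm:main2}}
Let $n:=\dim(X)$ and let $\Phi\colon\Db(X)\to\Db(Y)$ be an equivalence. By (D1) and (D2), the class $\Omega_Y:=\Phi^H(\Omega_X)$ generates $V_{-n}=H^0(Y,\omega_Y)$. By (D3), the isomorphisms \eqref{eq:identification} attached to $\Omega_X$ and $\Omega_Y$ identify $\Phi^A$ with $\Phi^H$. Since $\Phi^H$ is rational, it commutes with complex conjugation. So (D2) shows that the algebra isomorphism $\Phi^A$ carries $\psi_X$ to $\psi_Y$.

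Consequently, the standard polarized grading of $A(Y)$ pulls back along $\Phi^A$ to a polarized grading of $A(X)$. We apply $P(X)$ to this grading and to the standard grading of $A(X)$. By Lemma~\ref{lem:standard}, this gives $h^{n-p,q}(Y)=h^{n-p,q}(X)$ for all $p,q$, as well as $H^\ast(Y,\cO_Y)\simeq H^\ast(X,\cO_X)$.

\section{Proof of Theorem~\ref{thm:main3}}
{\bf Item (i)}. Let $n_i:=\dim(X_i)$ and $n:=\sum_i n_i$, and let $(h,L)$ be a polarized grading of $A$. By Proposition~\ref{prop:ideals}, $h$ and $L$ induce derivations $h_i$ and $L_i$ of the quotient $A/J_i=A_i$. They inherit condition (a) and the relation $[h_i,L_i]=2L_i$. To verify the other conditions, we realize $A_i$ also as a subspace of $A$.

\smallskip

{\it Step 1: restriction of the form.} Let $s_i$ be the product of generators of the socles $A_l^{2n_l}$, $l\neq i$. Its degree is $2N$, where $N:=n-n_i$. We have
$$M_i:=\mathrm{Ann}(J_i)=A_i\,s_i\,.$$
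We claim that for every $k$ there is a real number $c_k>0$ such that
\begin{equation}\label{eq:restriction}
\psi_X(as_i,bs_i)=c_k\,\psi_{X_i}(a,b)\qquad\text{for all }a,b\in A_i^k\,.
\end{equation}
Under \eqref{eq:identification}, the element $as_i$ corresponds to $v\boxtimes\tau$, up to a sign depending only on $k$. Here $v:=a\con\Omega_{X_i}$, and $\tau$ is a fixed generator of $H^{0,N}(\prod_{l\neq i}X_l)$. If $v$ and $w$ are classes on $X_i$ of degrees $s$ and $2n_i-s$, then
$$\langle v\boxtimes\tau,\overline{w\boxtimes\tau}\rangle=(\sqrt{-1})^{N}(-1)^{Ns}\Big(\int\tau\wedge\overline{\tau}\Big)\langle v,\overline{w}\rangle\,.$$
The integral is non-zero, and the parity of $s$ is constant on $A_i^k$. So \eqref{eq:restriction} holds for some $c_k\in\bbC^\times$.

To see that $c_k>0$, we may assume that $A_i^k\neq0$. Choose ample classes $\omega_l$ on the factors, and use their sum to define the standard grading of $A$. Since $\omega_l\wedge\tau=0$ for $l\neq i$, the map $a\mapsto as_i$ intertwines $(h_{X_i},L_{X_i})$ with $(h_X,L_X)$. Take a non-zero element $a\in A_i^k$ which lies in $P^{k,m}$ for the standard grading, and set $b:=L_{X_i}^ma$. By Lemma~\ref{lem:standard}, both $\psi_X(as_i,bs_i)$ and $\psi_{X_i}(a,b)$ are positive. Hence $c_k>0$.

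\smallskip

{\it Step 2: conditions (b) and (c).} By Proposition~\ref{prop:ideals}, $M_i$ is stable under $h$ and $L$. By Step 1, $\psi_X$ is non-degenerate on each homogeneous component of $M_i$. Since $h$ is skew-adjoint, its eigenvalues $m$ and $-m$ have the same multiplicity on each of these components.

Apply this to the component of degree $2N$, which is the line $\bbC s_i$. We obtain $h(s_i)=0$, and then $L(s_i)=0$ because $[h,L]=2L$. Since $h$ and $L$ are derivations and $J_is_i=0$, we deduce that
$$h(as_i)=h_i(a)s_i\quad\text{and}\quad L(as_i)=L_i(a)s_i\qquad\text{for all }a\in A_i\,.$$
By condition (b) for $(h,L)$, the map $L_i^m\colon A_i^{k,-m}\to A_i^{k,m}$ is therefore injective. Its source and target have the same dimension, so it is bijective. Condition (c) for $(h_i,L_i)$ follows from condition (c) for $(h,L)$ and from \eqref{eq:restriction}.

\smallskip

{\it Step 3: the tensor decomposition.} We compare two gradings of $A$ by using the conjugacy of maximal tori, a standard device; see for instance \cite{Rouquier}. Let $G$ be the identity component of the algebraic group of graded algebra automorphisms of $A$. Its Lie algebra consists of the derivations of degree zero. So $G$ preserves each $J_i$, by Proposition~\ref{prop:ideals}.

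The gradings of the factors $A_l$ define commuting cocharacters $\lambda_0,\ldots,\lambda_r$ of $G$, and $A_i$ is the subalgebra fixed by all $\lambda_l$ with $l\neq i$. The derivation $h$ is diagonalizable with integer eigenvalues, so it defines a cocharacter $t\mapsto t^h$ of $G$. Since all maximal tori of $G$ are conjugate, there is $g\in G$ such that every $g\lambda_lg^{-1}$ commutes with $t\mapsto t^h$. The subalgebras $B_i:=g(A_i)$ are then stable under $h$, and multiplication gives an isomorphism $\bigotimes_iB_i\to A$ of bigraded algebras. Moreover, $A=g(A_i\oplus J_i)=B_i\oplus J_i$. Hence the projection $B_i\to A/J_i=A_i$ is an isomorphism of graded algebras which carries $h$ to $h_i$. We obtain an isomorphism of bigraded algebras
\begin{equation}\label{eq:tensor}
(A,h)\simeq\textstyle\bigotimes_i(A_i,h_i)\,.
\end{equation}

\smallskip

{\it Step 4: condition (d).} Let $E_i:=\bigoplus_kA_i^{k,k}$. The eigenvalues of $h_i$ on $A_i^k$ are at most $k$, so \eqref{eq:tensor} restricts to an isomorphism $E\simeq\bigotimes_iE_i$. The socle of $E$ is the tensor product of the socles of the $E_i$. Hence each $E_i$ is a Poincar\'e algebra, of some degree $e_i$, and $\sum_ie_i=n$. Since $A_i^{e_i,e_i}\neq0$, Lemma~\ref{lem:numerics}(i) gives $A_i^{2n_i-e_i,e_i}\neq0$. By condition (a), $e_i\leq2n_i-e_i$, that is, $e_i\leq n_i$. As $\sum_in_i=n$, we conclude that $e_i=n_i$ for every $i$. Thus $(h_i,L_i)$ is a polarized grading of $A_i$.

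\smallskip

{\bf Item (ii)}. By \eqref{eq:tensor}, the polynomial $\sum_{k,m}d(k,m)x^ky^m$ of $(h,L)$ is the product of the corresponding polynomials of the $(h_i,L_i)$, and $E\simeq\bigotimes_iE_i$. When every $P(X_i)$ holds, none of these factors depends on $(h,L)$.

\section{Proof of Theorem~\ref{thm:main4}}
Let $n:=\dim(Z)$, and let $(h,L)$ be a polarized grading of $A=A(Z)$. We say that a quantity is {\em determined} if it does not depend on $(h,L)$.

\smallskip

{\bf Kind (i)}. The algebra $A$ is the exterior algebra on $A^1=A^{1,-1}\oplus A^{1,1}$, and both summands have dimension $n$. Since $h$ is a derivation, the bigraded algebra $A$ is determined up to isomorphism.

\smallskip

{\bf Kind (ii)}. By Lemma~\ref{lem:numerics}(i), it suffices to consider $d(k,m)$ for $0\leq m\leq k\leq n$. The case $k\leq2$ is Lemma~\ref{lem:numerics}(iv). For $k=3$, the number $d(3,3)=d(n-3,n-3)$ is determined, and $2d(3,1)+2d(3,3)=\dim A^3$. For $k=n=4$, we have $d(4,4)=1$, and the two numbers
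$$d(4,0)+2d(4,2)+2\qquad\text{and}\qquad d(4,0)-2d(4,2)+2$$
are the dimension and the signature of $A^4$. So all the $d(k,m)$ are determined.

Since $A^1=0$, we have $E^1=E^{n-1}=0$. Hence $E=\bbC\oplus E^n$ for $n\leq3$. For $n=4$, the algebra $E=\bbC\oplus E^2\oplus E^4$ is given by a non-degenerate quadratic form on $E^2$, which is determined over $\bbC$ by its rank.

\smallskip

{\bf Kind (iii)}. Write $Z=\{f_1=\cdots=f_c=0\}\subset\bbP^{n+c}$. Let $R$ be the quotient of $\bbC[x_0,\ldots,x_{n+c},y_1,\ldots,y_c]$ by the partial derivatives of $\sum_ly_lf_l$. It is bigraded by $\deg(x_i)=(0,1)$ and $\deg(y_l)=(1,-\deg f_l)$. By Griffiths, Terasoma and Konno \cite{Griffiths,Terasoma,Konno}, and since $Z$ is $K$-trivial, there are isomorphisms $R_{q,0}\simeq H^{n-q,q}_{\mathrm{prim}}(Z)$. Under them, contraction with the Kodaira--Spencer class in $H^1(Z,T_Z)$ of an element of $R_{1,0}$ is multiplication by this element, up to a non-zero constant.

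Every monomial of bidegree $(q,0)$ is a product of $q$ monomials of bidegree $(1,0)$. Therefore, if $B\subset A$ denotes the subalgebra generated by $A^2$, then $B\con\Omega$ contains $H^n_{\mathrm{prim}}(Z,\bbC)$. By the Lefschetz hyperplane theorem, $B$ has codimension at most $n+1$ in $A$.

By Lemmas~\ref{lem:standard} and \ref{lem:numerics}(iv), $d(2,\pm2)=h^{0,2}(Z)=0$. So the derivation $h$ vanishes on $A^2$, and hence on $B$. The number
$$\nu:=\sum_k\sum_{m\neq0}d(k,m)$$
is thus at most $n+1$. It is even, by Lemma~\ref{lem:numerics}(i). On the other hand, $d(n,n)=1$ by (d), and so $d(n,m)\geq1$ for $m=-n,-n+2,\ldots,n$ by (b). These lower bounds already contribute $n+1$ to $\nu$ when $n$ is odd, and $n$ when $n$ is even. In both cases they exhaust $\nu$. So the $d(k,m)$ with $m\neq0$ are determined, and then so are the $d(k,0)$. In particular, $E=\bbC\oplus E^n$.

\smallskip

{\bf Kind (iv)}. Let $\delta$ act on $A^k$ by $k-n$. Let $\fg\subset\mathrm{End}(A)$ be the Lie algebra generated by all $\mathfrak{sl}_2$-triples $(e,\delta,f)$ in which $e$ is multiplication by an element of $A^2$. We use the following facts:
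\begin{itemize}
\item[(L1)] $\fg$ is semisimple, $\mathrm{ad}(\delta)$ has eigenvalues $0,\pm2$, and the centralizer of $\delta$ in $\fg$ is $\bbC\delta\oplus\so(A^2)$ for a non-degenerate quadratic form on $A^2$. The summand $\so(A^2)$ acts on $A$ by derivations, and on $A^2$ by its standard representation. This is the theorem of Looijenga--Lunts and Verbitsky \cite{LL,Verbitsky}, since the symplectic form identifies the graded algebras $A$ and $H^\ast(Z,\bbC)$.
\item[(L2)] Under \eqref{eq:identification}, $\fg$ is the complex Lie algebra generated by the usual Lefschetz $\mathfrak{sl}_2$-triples of classes in $H^2(Z,\bbR)$; see \cite[\S2]{Taelman}. In particular, it contains $h_Z$ and $L_Z$.
\end{itemize}

The graded automorphisms $t^h$ of $A$ normalize $\fg$, by its definition. So $\mathrm{ad}(h)$ is a derivation of $\fg$. Since $\fg$ is semisimple, we can write uniquely $h=h'+z$, where $h'\in\fg$ and $z$ commutes with $\fg$. We claim that $z=0$.

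First, $\fg$ is stable under taking adjoints for $\psi$. Indeed, the cup product with a real class of degree two is skew-adjoint for $(v,w)\mapsto\langle v,\overline{w}\rangle$, and so is $h_Z$. The third member of each triple in (L2) is then skew-adjoint too, since it is determined by the other two. Hence $\fg$ is stable under adjoints for this form. Passing to $\psi$ conjugates the adjoint by the operator which acts on $V_j$ by $\epsilon_j$. As $\epsilon_{j+2}=-\epsilon_j$, this conjugation acts by a sign on each eigenspace of $\mathrm{ad}(\delta)$ in $\fg$, and so preserves $\fg$.

The commutant of $\fg$ is therefore stable under adjoints as well. Since $h$ is skew-adjoint, the uniqueness of the decomposition $h=h'+z$ shows that $z$ is skew-adjoint. Now $z$ commutes with $\delta$, $h_Z$ and $L_Z$. So it preserves each space $P^{k,m}$ of the {\em standard} grading, and it is skew-adjoint there for the positive definite Hermitian form $\psi(a,L_Z^mb)$. These spaces generate $A$ under $L_Z$. Hence $z$ is diagonalizable with purely imaginary eigenvalues. Let $W$ be the eigenspace of an eigenvalue $\lambda$ of $z$. It is a $\fg$-module, so $h'$ has trace zero on $W$. Thus $\lambda\dim W$ is the trace of $h$ on $W$, which is an integer. This forces $\lambda=0$, and proves the claim.

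So $h\in\fg$, and $h$ commutes with $\delta$. Both $h$ and $\so(A^2)$ annihilate $1\in A$, while $\delta(1)=-n$. By (L1), $h\in\so(A^2)$. By Lemma~\ref{lem:numerics}(iv), $d(2,\pm2)=h^{0,2}(Z)=1$, so the eigenvalues of $h$ on $A^2$ are $2,0,\ldots,0,-2$. The same holds for $h_Z$. Since $\dim A^2=b_2(Z)\geq3$, the semisimple elements $h$ and $h_Z$ are conjugate under $\mathrm{Spin}(A^2)$. This group acts on $A$ by graded algebra automorphisms. Hence the bigraded algebras $(A,h)$ and $(A,h_Z)$ are isomorphic, and $P(Z)$ holds.

\section{Proof of Theorem~\ref{thm:main1} and Corollary~\ref{cor:six}}
Collect the factors of kind (i) into a single abelian variety $X_0$. The other factors satisfy \eqref{eq:odd}. For kind (ii), this follows from $h^{0,1}=0$ and Serre duality. For kind (iii), it follows from the Lefschetz hyperplane theorem. For kind (iv), the algebra $H^\ast(Z,\cO_Z)$ is generated in degree two. By Theorems~\ref{thm:main4} and \ref{thm:main3}(ii), property $P(X)$ holds. Theorem~\ref{thm:main1} then follows from Theorem~\ref{thm:main2}.

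Let now $X$ be a simply connected $K$-trivial sixfold. By the Beauville--Bogomolov decomposition \cite{Beauville}, $X$ is a product of irreducible hyperk\"ahler varieties and of simply connected varieties of dimension $m\geq3$ with holonomy $\mathrm{SU}(m)$. If there is only one factor and the holonomy is not $\mathrm{SU}(6)$, then $X$ is of kind (iv). If there are at least two factors, then each has dimension at most four and is of kind (ii). This proves Corollary~\ref{cor:six}.

\end{document}
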